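\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Spinc}{\Spin^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{Non-abelian smooth symmetries of complete intersections and fibred Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
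\maketitle

\begin{abstract}
We prove that a smooth complete intersection that is Calabi--Yau or of general type admits no effective smooth action by a non-abelian compact, connected Lie group. This holds in all dimensions. The same is true for weighted complete intersections of positive geometric genus, and for Calabi--Yau manifolds fibred over the projective line with fibres of nonzero Todd genus.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold whose canonical bundle is trivial or ample. The identity component of its group of biholomorphisms is then abelian. A compact, connected group of diffeomorphisms need not preserve any complex structure, and it is much less clear whether such a group has to be abelian too. We prove that it does if $X$ is a complete intersection. This follows from a bound on the first Pontryagin class of a manifold with an action by $\SU(2)$, which we obtain from equivariant indices of twisted $\Spinc$-Dirac operators. We also treat Calabi--Yau manifolds that fibre over the projective line.

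\subsection*{Yau's problem}

Yau asked if a compact, connected group can act nontrivially on a Calabi--Yau manifold with finite fundamental group, or on an algebraic manifold with negative first Chern class. (See Section 1.1 of \cite{HLLS}.) For smooth actions by the circle, Han, Li, Liu and Shen \cite{HLLS} found examples in both classes in complex dimension three.

For non-abelian groups, the question is whether $\SU(2)$ can act nontrivially, possibly through its quotient $\SO(3)$. Ce Shen \cite{Shen} recently constructed a simply connected Calabi--Yau threefold with an effective smooth action by $\SO(3)$. So the sign of the first Chern class is not an obstruction by itself, and the problem has to be decided for each family of varieties. Above dimension three, it was open even for hypersurfaces in projective space.

\subsection*{Earlier results}

Three kinds of obstructions were known. We write $n$ for the complex dimension.

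\subsubsection*{Scalar curvature}
By a theorem of Lawson and Yau \cite{LY}, a closed manifold with a nontrivial action by $\SU(2)$ has a metric of positive scalar curvature. This excludes simply connected manifolds with holonomy $\SU(n)$ unless $n\equiv 3 \bmod 4$; see Theorem D in \cite{HLLS}. But for $n\geq 3$, a complete intersection does have such a metric if it is not $\Spin$, or if $n\equiv 3\bmod 4$ \cite{GL,Stolz}. In those cases this method gives no information.

\subsubsection*{Low dimensions}
Theorems E and F in \cite{HLLS} exclude effective actions by $\SU(2)$ on Calabi--Yau manifolds with $n\leq 5$, and on threefolds with ample canonical bundle outside a restricted class. These theorems do not exclude actions by $\SO(3)$. In \cite{Shen}, all non-abelian compact, connected groups are excluded on K3-fibred Calabi--Yau threefolds with $b_1=0$.

\subsubsection*{Torus actions on complete intersections}
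Dessai and Wiemeler \cite{DW} proved that for $n=3$, a complete intersection with a nontrivial circle action is diffeomorphic to projective space or the quadric. They also showed that for each odd $n$, only finitely many complete intersections admit an effective action by a torus of rank two. The second result does not apply to even $n$, or to the rank one groups $\SU(2)$ and $\SO(3)$.

\subsection*{The main results}

We say that a manifold \emph{has non-abelian symmetry} if some non-abelian compact, connected Lie group acts on it smoothly and effectively.

\begin{theorem}[Complete intersections]\label{thm ci}
Let $X\subset\CP^{n+r}$ be a smooth complete intersection of dimension $n\geq 2$ and multidegree $(d_1,\ldots,d_r)$. If a smooth manifold homeomorphic to $X$ has non-abelian symmetry, then
\begin{equation}\label{eq degrees}
\sum_{j=1}^r (d_j^2-1)\leq 2n,
\end{equation}
and $X$ is a Fano manifold of index at least $n/3+1$. In particular, no complete intersection that is Calabi--Yau or of general type has non-abelian symmetry.
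\end{theorem}

This settles the smooth non-abelian case of Yau's problem for complete intersections. It applies for example to the septic fourfold in $\CP^5$ and to the Calabi--Yau hypersurface of degree nine in $\CP^8$, which both admit positive scalar curvature. Theorem \ref{thm weighted} is a version for weighted projective spaces.

Our second result extends the obstruction for K3-fibred threefolds in \cite{Shen} to higher dimensions.

\begin{theorem}[Fibrations]\label{thm fibration}
Let $X$ be a compact, connected K\"ahler manifold with trivial canonical bundle. Suppose that there is a nonconstant holomorphic map $X\to\CP^1$ whose smooth fibres $Z$ satisfy $\chi(Z,\cO_Z)\neq 0$. Then $X$ does not have non-abelian symmetry.
\end{theorem}

The condition on the fibres cannot be dropped, since the threefold in \cite{Shen} is the compactified Jacobian of a pencil of curves of genus two.

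We do not decide which of the Fano manifolds satisfying \eqref{eq degrees} have non-abelian symmetry. Nor do we decide if some manifold with ample canonical bundle, outside the classes treated here, has it.

\subsection*{Ingredients of the proof}

Theorem \ref{thm ci} is a consequence of a result that does not involve complex structures.

\begin{theorem}[Pontryagin bound]\label{thm p1}
Let $M$ be a closed, connected, oriented manifold of dimension $2n\geq 4$, and let $x\in H^2(M;\Z)$ satisfy $x^n\neq 0$. Suppose that
\begin{itemize}
\item[\textup{(a)}] $w_2(M)$ is a multiple of $x$ modulo $2$, and $p_1(M)=-\rho x^2$ in rational cohomology, for a number $\rho\in\Q$;
\item[\textup{(b)}] $b_j(M)=b_j(\CP^n)$ for $j\neq n$, and $b_n(M)\geq b_n(\CP^n)+2$.
\end{itemize}
If $\SU(2)$ acts nontrivially on $M$, then $\rho<n$.
\end{theorem}

The action lifts to the line bundle with first Chern class $x$. On each component of the fixed point set of a maximal torus, the torus acts on this bundle with an integer weight, which we call the \emph{level} of the component. At level $a$, the squares of the normal weights add up to $c-\rho a^2$, for a constant $c$. So if $\rho$ is large, the normal weights at level zero are large compared with all levels.

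Two results show that this cannot happen. Theorem \ref{thm estimate} bounds $c$ by the sum of the squares of the nonzero levels, provided that there are at most $n$ of these, counted with suitable multiplicities. Its proof uses Liu's \cite{Liu} modular approach to the rigidity theorems of Witten \cite{BT}. We follow Dessai \cite{Dessai99,Dessai02} and Dessai and Wiemeler \cite{DW} in applying this to $\Spinc$-Dirac operators, twisted so that certain fixed components do not contribute. The use of a non-abelian group to control the equivariant first Pontryagin class also goes back to \cite{Dessai99}.

Theorem \ref{thm count} states that there are indeed at most $n$ nonzero levels. This is the new step. The number of fixed components may be comparable with $b_n(M)$, which is not bounded in terms of $n$. But the equivariant cohomology of a point for $\SU(2)$ is concentrated in degrees divisible by four, and this forces most of the middle cohomology to come from level zero.

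\subsection*{Notation and conventions}

Manifolds and actions are smooth. Cohomology has complex coefficients, unless others are indicated. We write $G:=\SU(2)$, and identify its diagonal torus $T$ with the unit circle via the first matrix entry. Then $H_T^*(\mathrm{pt})=\C[u]$ and $H_G^*(\mathrm{pt})=\C[u^2]$, where $u$ has degree two.

Every non-abelian compact, connected Lie group receives a nontrivial homomorphism from $G$. So a manifold with non-abelian symmetry has a nontrivial action by $G$.

\section{Equivariant indices}

In this section, we collect the known facts that we will use. Until the end of Section \ref{sec count}, $M$ is a closed, connected, oriented manifold of dimension $2n$, with a nontrivial action by $G$. We fix a complex line bundle $L\to M$, and set $x:=c_1(L)$.

\subsection{Levels and weights}

Since $BG$ is $3$-connected, the map $H^2_G(M;\Z)\to H^2(M;\Z)$ is an isomorphism, and
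\begin{equation}\label{eq kernel}
\ker\bigl(H^4_G(M)\to H^4(M)\bigr)=\C u^2.
\end{equation}
By the first of these facts and \cite{HY}, the action lifts to $L$. Let $x_G\in H^2_G(M)$ be the equivariant first Chern class of $L$. We use the same symbol for its image in $H^2_T(M)$.

The conjugates of $T$ cover $G$, so $T$ acts nontrivially. Hence every connected component $F$ of $M^T$ has positive codimension. We have
\[
x_G|_F=x|_F+a_Fu\quad\in H^*(F)[u],
\]
where $a_F\in\Z$ is the weight of $T$ on $L|_F$.

\begin{definition}
The integer $a_F$ is the \emph{level} of $F$.
\end{definition}

Up to normalisation, $a_F$ is the value on $F$ of the moment map of any invariant connection on $L$.

We give the normal bundle of $F$ the complex structure for which all weights of $T$ are positive. Together with the orientation of $M$, this orients $F$. We write the equivariant Chern roots of the normal bundle as $v_k+m_ku$, with integers $m_k>0$, and the Chern roots of $TF\otimes\C$ as $\pm y_i$. Restrictions to $F$ are omitted under integral signs.

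\subsection{Fixed point formulas}

For $\xi\in H^*_T(M)$, the localisation formula \cite{AB,BV} states that
\begin{equation}\label{eq ABBV}
\int_M\xi=\sum_F\int_F\frac{\xi}{\prod_k(v_k+m_ku)}.
\end{equation}

Now suppose that $w_2(M)\equiv\varepsilon x\bmod 2$, for an integer $\varepsilon$. Then $M$ has a $\Spinc$-structure with determinant line bundle $L^{\varepsilon}$. Its principal bundle is a double cover of the fibre product of the oriented frame bundle and the circle bundle of $L^{\varepsilon}$. The action lifts to this cover, because $G$ is simply connected. Let $D$ be an associated invariant Dirac operator.

For $E\in K_T(M)\otimes\C$, the index $\ind_T(D^E)$ of $D$ twisted by $E$ is a Laurent polynomial in $t\in T$. Put $s(z):=e^{z/2}-e^{-z/2}$. The fixed point formula of Atiyah, Segal and Singer \cite{AS} is the equality
\begin{equation}\label{eq index}
\ind_T(D^E)(e^z)=\sum_F\int_F e^{\varepsilon(x+a_Fz)/2}\,\ch_T(E)|_{u=z}\,\prod_i\frac{y_i}{s(y_i)}\prod_k\frac{1}{s(v_k+m_kz)}
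\end{equation}
of meromorphic functions of $z\in\C$. Here and below, integrands are expanded as Taylor series in the cohomology classes, which are nilpotent.

The following consequence is due to Atiyah and Hirzebruch \cite{AH} and Hattori \cite{Hattori}.

\begin{lemma}\label{lem AH}
Suppose that $M$ is $\Spin$ and that all levels are zero. Then $\int_M\hat A(M)e^{jx}=0$ for all $j\in\Z$.
\end{lemma}
\begin{proof}
Take $\varepsilon=0$ and $E=L^j$ in \eqref{eq index}. Every $F$ has positive codimension, so each term tends to zero as $z\to\pm\infty$ along the real axis. A Laurent polynomial that tends to zero at $0$ and at $\infty$ is zero. Its value at $1$ is the integral in question.
\end{proof}

\subsection{The sigma function}

Fix a lattice $\Lambda\subset\C$, and let $\sigma$ be its Weierstrass sigma function. We refer to Chapter 18 of \cite{Lang} for the following properties. The function $\sigma$ is odd and entire, its zeroes are the points of $\Lambda$, and $\sigma'(0)=1$. There is an additive map $\eta\colon\Lambda\to\C$ such that
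\begin{equation}\label{eq sigma shift}
\sigma(w+\omega)=e^{\eta(\omega)(w+\omega/2)}\sigma(w)\qquad\text{for all }\omega\in 2\Lambda.
\end{equation}

For $|q|<1$, set
\[
\vartheta(w,q):=s(w)\prod_{l=1}^{\infty}\frac{(1-q^le^w)(1-q^le^{-w})}{(1-q^l)^2}.
\]
Let $\omega_1,\omega_2$ be any basis of $\Lambda$ with $\operatorname{Im}(\omega_2/\omega_1)>0$. Put $\kappa:=2\pi\ii/\omega_1$ and $q:=e^{\kappa\omega_2}$. Then there is a constant $\gamma\in\C$, depending on the basis, such that
\begin{equation}\label{eq sigma theta}
\sigma(w)=\kappa^{-1}e^{\gamma w^2}\vartheta(\kappa w,q).
\end{equation}

\section{Bounding the first Pontryagin class}

We now state the two results on which Theorem \ref{thm p1} rests, and show how they imply it.

\subsection{The equivariant Pontryagin class}

\begin{lemma}\label{lem p1}
Suppose that $p_1(M)=-\rho x^2$. Then there is a constant $c$ such that for every component $F$ of $M^T$,
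\begin{equation}\label{eq sum squares}
\sum_k m_k^2=c-\rho a_F^2.
\end{equation}
If $a_F=0$, then in addition
\begin{equation}\label{eq level zero}
\sum_k m_kv_k=0\qquad\text{and}\qquad\sum_i y_i^2+\sum_k v_k^2=-\rho\,x^2|_F.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq kernel}, the equivariant first Pontryagin class of $TM$ equals $-\rho x_G^2+cu^2$, for some $c$. Restricting to $F$, we get
\[
\sum_i y_i^2+\sum_k(v_k+m_ku)^2=-\rho(x|_F+a_Fu)^2+cu^2.
\]
Now compare the coefficients of the powers of $u$.
\end{proof}

\subsection{Level lists}

\begin{definition}\label{def list}
A \emph{level list} of length $N\geq 0$ is a sequence of integers $\lambda_1,\ldots,\lambda_N$ with sum zero, such that for every component $F$ with $a_F\neq 0$,
\[
(x|_F)^{\nu}=0,\qquad\text{where }\nu:=\#\{j;\ \lambda_j=a_F\}.
\]
\end{definition}

In particular, every nonzero level occurs in a level list.

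\begin{theorem}[Weight estimate]\label{thm estimate}
Suppose that $x^n\neq 0$, and that condition \textup{(a)} of Theorem \ref{thm p1} holds. Let $\lambda_1,\ldots,\lambda_N$ be a level list of length $N\leq n$. Then $M^T$ has a component of level zero, and
\[
c\leq\sum_{j=1}^N\lambda_j^2.
\]
\end{theorem}

This will be proved in Section \ref{sec estimate}.

\begin{example}
Let $n$ be even, and let $M=\CP^n$ be the projective space of the irreducible representation of $G$ of dimension $n+1$. Take $L=\cO(1)$. Then $\pm2,\pm4,\ldots,\pm n$ is a level list. The absolute values of its entries are the normal weights at the fixed point of level zero. So equality can hold in Theorem \ref{thm estimate}.
\end{example}

\begin{theorem}[Counting levels]\label{thm count}
Suppose that $x^n\neq 0$, and that condition \textup{(b)} of Theorem \ref{thm p1} holds. Then there is a level list of length at most $n$, each of whose entries equals $\pm a_F$ for some $F$.
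\end{theorem}

This will be proved in Section \ref{sec count}.

\subsection{Proof of Theorem \ref{thm p1}}

Let $\lambda_1,\ldots,\lambda_N$ be the list given by Theorem \ref{thm count}. By Theorem \ref{thm estimate}, the set $M^T$ is nonempty. Choose a component $F$ for which $|a_F|$ is maximal. It has positive codimension, so \eqref{eq sum squares} and Theorem \ref{thm estimate} give
\[
0<\sum_k m_k^2=c-\rho a_F^2\leq\sum_{j=1}^N\lambda_j^2-\rho a_F^2\leq(N-\rho)a_F^2.
\]
Therefore, $\rho<N\leq n$. \hfill$\square$

\section{The weight estimate}\label{sec estimate}

Consider the setting of Theorem \ref{thm estimate}, and put
\[
I:=\sum_{j=1}^N\lambda_j^2-c.
\]
We will study the meromorphic function
\begin{equation}\label{eq Phi}
\Phi(z):=\sum_{F;\,a_F=0}\int_F x^{n-N}\prod_{j=1}^N\sigma(x-\lambda_jz)\prod_i\frac{y_i}{\sigma(y_i)}\prod_k\frac{1}{\sigma(v_k+m_kz)}.
\end{equation}
Its poles lie in the rational span $\Q\Lambda$ of $\Lambda$. We first show that it has no poles at all, and then that it transforms like $\sigma^I$.

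\subsection{A series of twisted Dirac operators}

For a formal power series $\varphi$ in one variable and for $|q|<1$, set
\[
\Theta_{\varphi}(z,q):=\sum_{F;\,a_F=0}\int_F\varphi(x)\prod_{j=1}^N\vartheta(x-\lambda_jz,q)\prod_i\frac{y_i}{\vartheta(y_i,q)}\prod_k\frac{1}{\vartheta(v_k+m_kz,q)}.
\]

\begin{lemma}\label{lem Theta}
For all $\varphi$ and $q$, the function $z\mapsto\Theta_{\varphi}(z,q)$ has no poles on the imaginary axis.
\end{lemma}
\begin{proof}
The element $e^w-1$ generates the algebra $\C[[w]]/(w^{n+1})$. So there is a polynomial $P$ such that
\begin{equation}\label{eq P}
P(e^w)\,e^{(\varepsilon+N)w/2}\equiv\varphi(w)\mod w^{n+1}.
\end{equation}
Write $t$ for the standard character of $T$, and set $V_j:=L\otimes t^{-\lambda_j}$. Define classes $E_0,E_1,\ldots\in K_T(M)\otimes\C$ by
\begin{multline*}
\sum_{p=0}^{\infty}q^pE_p:=P(L)\prod_{j=1}^N(L-t^{\lambda_j})\\
\cdot\prod_{l=1}^{\infty}\Bigl(S_{q^l}(TM\otimes\C-2n)\prod_{j=1}^N{\textstyle\bigwedge}_{-q^l}(V_j+V_j^*-2)\Bigr),
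\end{multline*}
where $S_q$ and $\bigwedge_q$ denote the total symmetric and exterior powers. We apply \eqref{eq index} to these classes.

On a component $F$, the Chern character of $\prod_j(L-t^{\lambda_j})$ is
\begin{equation}\label{eq ch}
\prod_{j=1}^N\bigl(e^{x+a_Fz}-e^{\lambda_jz}\bigr).
\end{equation}
If $a_F\neq 0$, this is divisible by $(x|_F)^{\nu}$, with $\nu$ as in Definition \ref{def list}. So such a component does not contribute. If $a_F=0$, then \eqref{eq ch} equals $e^{Nx/2}\prod_j s(x-\lambda_jz)$, because the $\lambda_j$ have sum zero. The infinite product in the definition of the $E_p$ replaces each factor $s$ by $\vartheta$. In view of \eqref{eq P}, the coefficient of $q^p$ in $\Theta_{\varphi}(z,q)$ is therefore $\ind_T(D^{E_p})(e^z)$. This is an entire function of $z$.

Let $z_0$ be imaginary, and let $0<R<1$. If $U$ is a small enough disc around $z_0$, then no factor $1-q^le^{\pm m_kz}$ vanishes for $z\in U$ and $|q|<R$. The factors $1/s(v_k+m_kz)$ produce a pole of order at most $n$ at $z_0$, and no other poles in $U$. Hence
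\[
(z,q)\mapsto(z-z_0)^n\,\Theta_{\varphi}(z,q)
\]
is holomorphic on $U\times\{|q|<R\}$. Each of its Taylor coefficients in $q$ vanishes to order at least $n$ at $z_0$. Therefore, so does the function itself, for every $q$ with $|q|<R$.
\end{proof}

\subsection{Changing the basis of the lattice}

\begin{lemma}\label{lem entire}
The function $\Phi$ is entire.
\end{lemma}
\begin{proof}
Let $z_0\in\Q\Lambda$. Choose a basis $\omega_1,\omega_2$ of $\Lambda$ with $z_0\in\Q\omega_1$ and $\operatorname{Im}(\omega_2/\omega_1)>0$. Let $\kappa$, $q$ and $\gamma$ be as in \eqref{eq sigma theta}. Then $\kappa z_0$ is imaginary.

Let $F$ be a component of level zero, of dimension $2f$. By Lemma \ref{lem p1}, and because the $\lambda_j$ have sum zero, we have on $F$,
\[
\sum_j(x-\lambda_jz)^2-\sum_i y_i^2-\sum_k(v_k+m_kz)^2=(N+\rho)x^2+Iz^2.
\]
So by \eqref{eq sigma theta}, the integrand in \eqref{eq Phi} equals
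\begin{multline*}
\kappa^{-f}e^{\gamma Iz^2}(\kappa x)^{n-N}e^{\gamma(N+\rho)x^2}\\
\cdot\prod_j\vartheta(\kappa x-\lambda_j\kappa z,q)\prod_i\frac{\kappa y_i}{\vartheta(\kappa y_i,q)}\prod_k\frac{1}{\vartheta(\kappa v_k+m_k\kappa z,q)}.
\end{multline*}
Multiplying all classes of degree two by $\kappa$ multiplies an integral over $F$ by $\kappa^f$. It follows that
\[
\Phi(z)=e^{\gamma Iz^2}\,\Theta_{\varphi}(\kappa z,q),\qquad\text{with }\varphi(w):=w^{n-N}e^{\gamma(N+\rho)w^2/\kappa^2}.
\]
By Lemma \ref{lem Theta}, this function has no pole at $z_0$.
\end{proof}

\begin{lemma}\label{lem shift}
For all $\omega\in2\Lambda$, we have
\[
\Phi(z+\omega)=e^{I\eta(\omega)(z+\omega/2)}\Phi(z).
\]
\end{lemma}
\begin{proof}
Replace $z$ by $z+\omega$ in \eqref{eq Phi}, and use \eqref{eq sigma shift}. The integrand over $F$ is multiplied by the exponential of
\[
-\eta(\omega)\sum_j\lambda_j\Bigl(x-\lambda_jz-\frac{\lambda_j\omega}{2}\Bigr)-\eta(\omega)\sum_k m_k\Bigl(v_k+m_kz+\frac{m_k\omega}{2}\Bigr).
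\]
Since $\sum_j\lambda_j=0$, $\sum_k m_kv_k=0$ and $\sum_k m_k^2=c$, this equals $I\eta(\omega)(z+\omega/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm estimate}}

Let $W$ be the $T$-equivariant multiplicative characteristic class of $TM$ defined by the even power series $w/\sigma(w)$. Consider
\[
\xi:=x_G^{n-N}\,W\prod_{j=1}^N\sigma(x_G-\lambda_ju)\quad\in\prod_{p\geq0}H^{2p}_T(M).
\]
If $a_F\neq0$, then $\xi|_F$ is divisible by $\sigma(x|_F)^{\nu}$, with $\nu$ as in Definition \ref{def list}. So $\xi|_F=0$. Applying \eqref{eq ABBV} in each degree, we find that $\int_M\xi\in\C[[u]]$ is the Taylor series of $\Phi$ at zero. The term of lowest degree in $\xi$ has degree $2n$, and its image in $H^{2n}(M)$ is $x^n$. Hence
\begin{equation}\label{eq Phi zero}
\Phi(0)=\int_Mx^n\neq0.
\end{equation}

In particular, there is a component of level zero. By \eqref{eq sum squares}, the numbers $c$ and $I$ are then integers. Suppose that $I<0$. By Lemmas \ref{lem entire} and \ref{lem shift} and by \eqref{eq sigma shift}, the function $\sigma^{-I}\Phi$ is entire and periodic with respect to $2\Lambda$. So it is constant, and it is zero because $\sigma(0)=0$. This contradicts \eqref{eq Phi zero}. We conclude that $I\geq0$. \hfill$\square$

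\section{Counting levels}\label{sec count}

Throughout this section, we assume the hypotheses of Theorem \ref{thm count}.

\subsection{A grading modulo four}

\begin{lemma}\label{lem free}
There is an isomorphism $H^*_G(M)\cong\C[u^2]\otimes H^*(M)$ of graded $\C[u^2]$-modules.
\end{lemma}
\begin{proof}
We show that the Serre spectral sequence of the Borel construction degenerates. Its second page is $\C[u^2]\otimes H^*(M)$. If $n$ is even, this page is concentrated in even degrees, and there is nothing to prove.

Let $n$ be odd. Then the even part of the second page has the basis $u^{2l}x^j$, where $l\geq0$ and $0\leq j\leq n$. These elements are permanent cycles, because $x$ extends to $x_G$. The classes $u^{2l}x_G^j$ are also linearly independent in $H^*_G(M)$. Indeed, suppose that $\sum_{j\leq j_0}g_jx_G^j=0$, with $j_0\leq n$ and $g_j\in\C[u^2]$. Multiplying by $x_G^{n-j_0}$ and integrating over $M$ gives $g_{j_0}\int_Mx^n=0$, so $g_{j_0}=0$. Thus no nonzero differential starts or ends in even total degree, and all differentials vanish.
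\end{proof}

Consider the finite-dimensional algebra
\[
\cA:=H^*_G(M)/(u^2-1).
\]
It is graded by $\Z/4$. By Lemma \ref{lem free}, its graded pieces satisfy
\begin{equation}\label{eq dims}
\dim\cA^j=\sum_{i\equiv j\bmod4}b_i(M).
\end{equation}
The image of $x_G$ is a central element $\bar x\in\cA^2$. For large $p$, we have a decomposition into graded ideals
\[
\cA=\cA_0\oplus\cA_1,\qquad\cA_0:=\ker(\bar x^p),\quad\cA_1:=\bar x^p\cA.
\]
Multiplication by $\bar x$ is nilpotent on $\cA_0$ and invertible on $\cA_1$. Write $1=e_0+e_1$, with $e_i\in\cA_i^0$, so that $\cA_i=e_i\cA$.

\begin{lemma}\label{lem dim}
We have $\dim\cA_1^0\leq n/2$.
\end{lemma}
\begin{proof}
Multiplication by $\bar x$ gives isomorphisms $\cA_1^j\cong\cA_1^{j+2}$. If $n$ is divisible by four, then \eqref{eq dims} therefore yields
\[
\dim\cA_1^0\leq\dim\cA^2=b_2(M)+b_6(M)+\cdots+b_{2n-2}(M)=n/2.
\]

Otherwise, $\dim\cA^0=\lfloor n/2\rfloor+1$, so it is enough to show that $e_0\neq0$. If $e_0=0$, then $\cA=\cA_1$, and $\dim\cA^j=\dim\cA^{j+2}$ for all $j$. By \eqref{eq dims}, this means that
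\[
0=\sum_jb_j(M)\bigl(\ii\bigr)^j=\sum_{j=0}^n(-1)^j+\bigl(\ii\bigr)^n\bigl(b_n(M)-b_n(\CP^n)\bigr).
\]
The first term on the right is $0$ or $1$, and the second has absolute value at least $2$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm count}}

Let $g$ be the characteristic polynomial of multiplication by $\bar x^2$ on $\cA_1^0$, and set $Q(w):=g(w^2)$. Then $Q$ is a nonzero even polynomial, of degree at most $n$ by Lemma \ref{lem dim}. It satisfies $Q(\bar x)e_1=0$.

Let $F$ be a component with $a_F\neq0$. Restricting to $F$ and setting $u=1$ defines a homomorphism of unital algebras $\cA\to H^*(F)$. It maps $\bar x$ to the invertible element $a_F+x|_F$. So it maps $e_0$ to $0$ and $e_1$ to $1$, and hence
\[
Q(a_F+x|_F)=0.
\]
If $\nu$ is the order of vanishing of $Q$ at $a_F$, then the left hand side is $(x|_F)^{\nu}$ times an invertible element. Therefore, $(x|_F)^{\nu}=0$.

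Now list, with multiplicities, those roots of $Q$ that equal $\pm a_F$ for some $F$ with $a_F\neq0$. This list has length at most $n$, and its sum is zero because $Q$ is even. By the previous paragraph, it is a level list. \hfill$\square$

\section{K\"ahler manifolds}

\subsection{Proof of Theorem \ref{thm ci}}\label{sec ci}

We may assume that $2\leq d_1\leq\cdots\leq d_r$. Projective spaces and quadrics satisfy \eqref{eq degrees}, so we may also assume that $d_1\cdots d_r\geq3$.

Let $x$ be the hyperplane class of $X$. Then $x^n\neq0$, and
\[
c_1(X)=\Bigl(n+1-\sum_j(d_j-1)\Bigr)x,\qquad p_1(X)=\Bigl(n+1-\sum_j(d_j^2-1)\Bigr)x^2.
\]
So condition (a) of Theorem \ref{thm p1} holds, with $\rho=\sum_j(d_j^2-1)-n-1$.

By the Lefschetz hyperplane theorem and Poincar\'e duality, $b_j(X)=b_j(\CP^n)$ for $j\neq n$. It remains to check the middle Betti number. Write the Euler characteristic of the complete intersection of dimension $m$ and multidegree $d=(d_1,\ldots,d_r)$ as
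\[
\chi_m(d)=m+1+(-1)^m\beta_m(d).
\]
Then $\beta_m(d)\geq0$, and $\beta_n(d)=b_n(X)-b_n(\CP^n)$. By Section 22 of \cite{Hirzebruch},
\[
\sum_{m=0}^{\infty}\chi_m(d)z^m=\frac1{(1-z)^2}\prod_{j=1}^r\frac{d_j}{1+(d_j-1)z}.
\]
With $d':=(d_1,\ldots,d_{r-1})$, it follows that for $m\geq 1$,
\[
\beta_m(d)=d_r\beta_m(d')+(d_r-1)\bigl(\beta_{m-1}(d)+(-1)^m\bigr),
\]
while $\beta_0(d)=d_1\cdots d_r-1\geq2$. If $d_r\geq3$, then $\beta_m(d)\geq2$ for all $m$, by induction. If $d_r=2$, then $r\geq2$, and $\beta_m(d)\geq\beta_0(d)-1\geq2$. So condition (b) holds as well.

Both conditions pass to any smooth manifold homeomorphic to $X$. Indeed, $w_2$ is a homotopy invariant, and rational Pontryagin classes are topological invariants \cite{Novikov}. Theorem \ref{thm p1} now gives $\rho\leq n-1$, which is \eqref{eq degrees}.

Finally, $d_j^2-1\geq3(d_j-1)$ for all $j$. So \eqref{eq degrees} implies that
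\[
n+1-\sum_j(d_j-1)\geq n/3+1,
\]
which is the claim about the Fano index. \hfill$\square$

\subsection{Weighted complete intersections}

Let $\C^*$ act on $\C^{n+r+1}$ with positive weights $w_0\leq\cdots\leq w_{n+r}$. Let $f_1,\ldots,f_r$ be weighted homogeneous polynomials without linear terms, of positive degrees $d_1\leq\cdots\leq d_r$, and let $C$ be their common zero set. Suppose that on $C\setminus\{0\}$, the differentials $df_j$ are linearly independent and the action is free. Then we call the projective manifold $X:=(C\setminus\{0\})/\C^*$ a \emph{smooth weighted complete intersection}.

\begin{theorem}\label{thm weighted}
Let $X$ be a smooth weighted complete intersection of dimension $n\geq2$, with $h^{n,0}(X)>0$. Then no smooth manifold homeomorphic to $X$ has non-abelian symmetry.
\end{theorem}
\begin{proof}
Let $x$ be the first Chern class of the ample line bundle $\cO_X(1)$. The Euler and normal bundle sequences give
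\[
c_1(X)=\Bigl(\sum_iw_i-\sum_jd_j\Bigr)x,\qquad p_1(X)=-\rho x^2,\qquad\rho:=\sum_jd_j^2-\sum_iw_i^2.
\]
The link of $C$ is a circle bundle over $X$, and it is $(n-1)$-connected \cite{Hamm}. By the Gysin sequence and Poincar\'e duality, $b_j(X)=b_j(\CP^n)$ for $j\neq n$. Since $h^{n,0}(X)>0$, the Hodge decomposition shows that $b_n(X)\geq b_n(\CP^n)+2$. As in Subsection \ref{sec ci}, it is therefore enough to prove that $\rho\geq n$.

We recall the standard fact that $d_j>w_{n+j}$ for all $j$ (see \cite{Fletcher}). If this fails for some $j$, then $f_1,\ldots,f_j$ only involve the first $n+j$ coordinates. So these polynomials and their differentials vanish on the linear subspace where those coordinates are zero. This subspace has dimension $r-j+1$, so the other $r-j$ polynomials have a nonzero common zero in it. That contradicts the independence of the differentials.

Set $S:=w_0+\cdots+w_n$. Since $h^{n,0}(X)>0$, we have $\sum_jd_j\geq\sum_iw_i$, that is, $\sum_j(d_j-w_{n+j})\geq S$. Hence
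\[
\rho=\sum_{j=1}^r(d_j-w_{n+j})(d_j+w_{n+j})-\sum_{i=0}^nw_i^2\geq(2w_n+1)S-w_nS\geq2(n+1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm fibration}}

Suppose that $G$ acts nontrivially on $X$, and let $n$ be the complex dimension of $X$. Let $L$ be the pullback of $\cO(1)$ from $\CP^1$. Then $x=c_1(L)$ has type $(1,1)$, and $x^2=0$. By \eqref{eq kernel}, there is a constant $\alpha$ such that
\begin{equation}\label{eq square}
x_G^2=\alpha u^2.
\end{equation}

A K\"ahler class extends to $H^2_G(X)$ and satisfies the hard Lefschetz theorem. So the Serre spectral sequence of the Borel construction degenerates, by the criterion of Blanchard and Deligne \cite{Blanchard,Deligne}. Thus $H^*_G(X)$ is free over $\C[u^2]$, and its quotient by $u^2$ is $H^*(X)$.

Let $\Omega\in H^{n,0}(X)$ be nonzero, and let $\Omega_G\in H^n_G(X)$ be an extension of it. We have $x\Omega=0$, since this class has type $(n+1,1)$. Hence $x_G\Omega_G=u^2\zeta$, for some $\zeta\in H^{n-2}_G(X)$. Multiplying by $x_G$, using \eqref{eq square} and cancelling $u^2$, we obtain
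\[
\alpha\,\Omega_G=x_G\,\zeta.
\]
So $\alpha\Omega$ is a multiple of $x$ in $H^*(X)$. But a multiple of $x$ has no component of type $(n,0)$. Therefore, $\alpha=0$.

Restricting \eqref{eq square} to points of $X^T$, we now see that all levels are zero. The manifold $X$ is $\Spin$, because its canonical bundle is trivial. A smooth fibre $Z$ is Poincar\'e dual to $x$, and its normal and canonical bundles are trivial. By the Riemann--Roch theorem and Lemma \ref{lem AH},
\[
\chi(Z,\cO_Z)=\int_Z\hat A(Z)=\int_X\hat A(X)\,x=\int_X\hat A(X)(e^x-1)=0.
\]
This contradicts the assumption on $Z$. \hfill$\square$

\end{document}
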